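# Moving the fibres: an elementary proof that an almost toric base determines its symplectic four-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symington characterised the bases of almost toric fibrations and proved that a base which is non-compact or has boundary determines the symplectic four-manifold. We give a direct proof, for nodes of every multiplicity and bases of any topology. It uses no classification of focus-focus fibres or of Lagrangian fibrations, no Moser argument and no contact topology. We keep the symplectic form fixed and move the fibres, by two explicit formulas, until the fibration is standard near each node.

## 1. Introduction

### 1.1. The theorem

Angles lie in $\mathbb R/\mathbb Z$, and $\iota_{X_H}\omega=dH$. (Symington uses period $2\pi$, which rescales the base.) There are three local models.

* **The toric model** is $\mu=(\pi|z_1|^2,\pi|z_2|^2):\mathbb C^2\to Q=[0,\infty)^2$. A *toric domain* is a relatively open subset of $Q\cap W$, stratified by the faces of $Q$. Here $W$ is $\mathbb R^2$, or a closed domain with piecewise smooth boundary transverse to these faces. The second option allows total spaces with boundary.

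* **The nodal model** is the map $zw:\mathbb C^2\to\mathbb C$, with $\omega=\frac1{2\pi}\operatorname{Re}(dz\wedge dw)$. The flows of $\operatorname{Re}(zw)$ and $\operatorname{Im}(zw)$ send $(z,w)$ to
$$(e^{2\pi t}z,\ e^{-2\pi t}w)\qquad\text{and}\qquad(e^{-2\pi i\theta}z,\ e^{2\pi i\theta}w).\tag{1}$$

* **The nodal plane** $V_k$, for $k\ge1$, is $\mathbb R^2$ with coordinates $(A,h)$. Off the origin it has the integral affine structure given by the charts
$$(A,h)\ \text{ off }\{h=0,\,A\ge0\},\qquad (A+k\max(h,0),\,h)\ \text{ off }\{h=0,\,A\le0\}.$$
This is the model $V^k$ of [S2, §4.4].

An *almost toric fibration* is a proper surjection $p:(M^4,\omega)\to B$, with connected fibres, onto a connected surface, such that every $b\in B$ is of one of two kinds.

* Over a neighbourhood of $b$, the map $p$ is isomorphic to $\mu$ over a toric domain.
* The point $b$ is a *node*. This means that, for some smooth structure near $b$, the map $p$ is smooth with Lagrangian fibres, and $p^{-1}(b)$ has critical points $m_1,\dots,m_k$, with $k\geq1$. For each $j$ there are a smooth complex-valued coordinate $\zeta_j$ centred at $b$ and a symplectic chart $(z,w)$ at $m_j$ with $\zeta_j\circ p=zw$.

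As in the proof of [S2, Theorem 5.2], being locally toric off the nodal fibres is part of the definition.

The toric charts give an integral affine structure and a stratification off the nodes. The surface $B$ with these data is the *base*. A smooth structure at a node is not part of the base, so two fibrations with the same base may use different ones. An *isomorphism* of fibrations over $B$ is a symplectomorphism covering the identity.

**Theorem** (Symington [S2, Theorem 5.2 and Corollary 5.4]).

**(a)** *Let $B$ be a connected surface with a closed discrete set of interior points, called nodes, and with an integral affine structure and a stratification off the nodes. Then $B$ is the base of an almost toric fibration if and only if each node has a neighbourhood isomorphic to a neighbourhood of $0$ in some $V_k$, and every other point has a neighbourhood isomorphic to a toric domain.*

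**(b)** *Let $p_0:M_0\to B$ and $p_1:M_1\to B$ be almost toric fibrations with the same base. If $B$ is non-compact or has non-empty boundary, then $M_0$ and $M_1$ are symplectomorphic.*

The symplectomorphism we construct maps nodal fibres to nodal fibres. It covers the identity outside any prescribed neighbourhood of the nodes. The base may be non-orientable and may have infinitely many nodes.

### 1.2. Previous proofs

The argument printed in [S2] is brief because it rests on three other results.

1. Zung's classification of singular Lagrangian fibrations by their Lagrangian Chern class [Z2].
2. The uniqueness of a neighbourhood of a nodal fibre [S1, Lemma 3.6]. Its proof invokes Vũ Ngọc's classification of such neighbourhoods [V], joins two of his models by a family of symplectic manifolds, and applies Moser's argument.
3. The Gromov–Eliashberg tightness theorem, used to identify the affine structure near a node. As noted in [S1], a computation of action integrals can replace this.

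The simplest account I know is Evans's [E, Theorems 6.17 and 8.5], for bases given by planar diagrams. Its local step again uses Vũ Ngọc's models and Moser's argument. The versions in [GV, §7] and [Sch, Theorem 2.27] build on these sources.

For fibres with $k\ge2$ critical points, [S2] and [LS] say that the local argument can be adapted. The classification corresponding to [V] then involves $k$ power series and was proved by Pelayo and Tang [PT]. In that case there are non-trivial invariants even under fibre-preserving diffeomorphisms [BI].

### 1.3. What is new

The new step is Proposition 4. It says that any almost toric fibration can be made standard near a nodal fibre *without changing the symplectic manifold or the base*. Near the fibre, write $p=(c,h)$, where $h$ generates a circle action. We replace $c$ by a new function $F$ twice, using
$$F=\sum_j\rho_jc_j\qquad\text{and then}\qquad F-\rho\,S(F,h)=c.$$
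The first substitution makes the charts at the $k$ critical points agree. The second removes the smooth part $S$ of the action function. The invariants of [V] and [PT] are thus removed directly, and their classification is never needed.

The supporting ideas are known, and we prove what we need of them. The circle action is Zung's [Z1]. The formula for the action, and extension of maps along flows, come from [V]. Changing a fibration while keeping a circle action is familiar from nodal slides; see [GV, AVV]. The gluing cocycle is that of [D, Z2], and the description of toric automorphisms is standard [LT]. The plumbing in §6 follows [Z1, S2].

We quote only two classical facts.

**Action–angle coordinates** [D]. Where $p$ is smooth, $T_b^*B$ acts on $p^{-1}(b)$: the covector $du(b)$ acts by the time-one flow $\Phi^u$ of $u\circ p$. A local Lagrangian section $\sigma$ passes through every regular point. The map $\alpha\mapsto\alpha\cdot\sigma(b)$, for $\alpha\in T_b^*B$, is a local symplectomorphism. Over regular values it identifies $M$ with $T^*B/\Lambda$, where $\Lambda$ is the lattice of integral covectors.

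**Whitney's theorem** [W]. A smooth function of $(x_1,x_2)$ that is even in each variable is a smooth function of $(x_1^2,x_2^2)$.

We use the same letter for a function on $B$ and its pullback to $M$. A function $u$ is *integral affine* if $du$ is a section of $\Lambda$.

## 2. The action near a nodal fibre

Fix a nodal fibre $L$, with critical points $m_1,\dots,m_k$ and base coordinates $\zeta_j=c_j+ih_j$. The symplectic substitutions $(z,w)\mapsto(\bar z,\bar w)$ and $(z,w)\mapsto(w,-z)$ let us change the signs of $c_j$ and $h_j$ independently.

**Lemma 1.** *The signs can be chosen so that all the $h_j$ equal one function $h$ and all the $\zeta_j$ induce the same orientation. The form $dh$ is a primitive section of $\Lambda$, so $h$ generates a circle action near $L$.*

*Let $(c,h)$ be smooth coordinates centred at the node. Each component of $L\setminus\{m_1,\dots,m_k\}$ is a cylinder $\mathbb R\times\mathbb R/\mathbb Z$, whose two translations are the flows of $c$ and $h$. Every $c$-trajectory in $L$ converges to a critical point in each time direction.*

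*Proof.* Every regular fibre near $L$ meets the chart at $m_j$, where by (1) the flow of $h_j$ has least period $1$. So $dh_j$ is a primitive section of $\Lambda$ on a punctured disc.

If $dh_j\ne\pm dh_l$, these sections are independent. Then $h_j$ and $h_l$ generate a $T^2$-action that is transitive on regular fibres and fixes $m_j$. Orbits of this compact group that start near $m_j$ stay near $m_j$, but the fibres of $zw$ do not. This contradiction gives $h_j=\pm h_l$, and the first part follows.

The flows of $c$ and $h$ give a locally free $\mathbb R^2$-action on $L\setminus\{m_1,\dots,m_k\}$, so each component $O$ is an orbit. Since $L$ is connected, $O$ has a critical point in its closure. It therefore contains one of the punctured branches $\{z=0\}$, $\{w=0\}$ at that point. Hence $O$ is non-compact and the circle acts freely on it, so the stabiliser is $0\times\mathbb Z$. A $c$-trajectory leaves every compact subset of $O$. Its limit points thus lie in the finite critical set, and it converges. ∎

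Choose such coordinates $(c,h)$, oriented like the $\zeta_j$. Let $D=\{|c|,|h|\le r\}$ be a square containing no other critical value, and put $N=p^{-1}(D)$.

The slit square $D\setminus\{h=0,\,c\ge0\}$ is simply connected. So it carries a function $A$ such that $(dA,dh)$ is a basis of $\Lambda$ and $\partial_cA>0$. Call any such $A$ an *action*.

Let $\operatorname{vol}_y$ be the measure on the level $\{h=y\}\subset N$ obtained by dividing the Liouville measure $|\omega^2/2|$ by $dh$. Finally, for $\zeta=c+ih$ put
$$a(\zeta)=\tfrac1{2\pi}\bigl(c-c\log|\zeta|+h\arg(-\zeta)\bigr),\qquad -\pi<\arg<\pi .$$
This function extends continuously to $\mathbb C$, with $a(0)=0$. It satisfies $\partial_ca=-\frac1{2\pi}\log|\zeta|$, and $a+\max(h,0)$ is smooth across the positive real axis.

**Lemma 2.** *Every action $A$ extends continuously to $D$ and satisfies*
$$A(x,y)=A(-r,y)+\operatorname{vol}_y\{c\le x\}.\tag{2}$$
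*There is a smooth function $S$ such that, near $0$,*
$$A=\sum_{j=1}^k a(\zeta_j)+S.\tag{3}$$
*If $A(0)=0$, then $(A,h)$ is an isomorphism of $D$ onto a neighbourhood of $0$ in $V_k$.*

*Proof.* In action–angle coordinates the Liouville measure is $dA\,dh\,d\theta_1d\theta_2$. Hence $\partial_cA$ is the area of the fibre, measured by the Liouville measure divided by $dc\,dh$.

In the polydisc $|z|,|w|\le\varepsilon$ at $m_j$, the Liouville measure is $dc_j\,dh\,dt\,d\theta$, with $t,\theta$ as in (1). The fibre meets the polydisc in the annulus $|\zeta_j|/\varepsilon\le|z|\le\varepsilon$. This annulus has area
$$\frac{\partial c_j}{\partial c}\cdot\frac1{2\pi}\log\frac{\varepsilon^2}{|\zeta_j|}=\partial_c\bigl(a(\zeta_j)\bigr)+\text{a smooth function}.$$
Near $L$, the map $p$ is a proper submersion on the complement of the open polydiscs, and also on the boundary of that complement. So the area of the rest of the fibre is smooth at $0$.

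Thus the $c$-derivative of $A-\sum a(\zeta_j)$ extends smoothly over $0$. Integrating from the left edge of a small square gives (3).

The continuations of $A$ across the slit from its two sides differ by an integral affine function. By (3) this difference is $kh$ near $0$, and hence along the whole slit. So $A$ extends continuously, and $(A+k\max(h,0),h)$ is an integral affine chart across the slit. Integrating the fibre area now gives (2).

Finally, $A$ is strictly increasing in $c$, so $(A,h)$ is a homeomorphism onto its image. If $A(0)=0$, the two charts just found are those of $V_k$. ∎

## 3. Moving the fibres

Keep this notation, with $A(0)=0$. Off the critical points choose a vector field $Y$ with $Yc=1$ and $Yh=0$. Call a smooth function $F$, defined near $L$, *admissible* if:

* it is invariant under the circle action and vanishes on $L$;
* near each $m_j$ it is a smooth function of $(c,h)$, so that $YF$ extends smoothly over $m_j$;
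* $YF>0$ on $L$.

**Lemma 3.** *Let $F$ be admissible. There is a function $\tilde F$ on $N$, equal to $F$ near $L$ and to $c$ near $\partial N$, with the following properties.*

1. *The map $\tilde p=(\tilde F,h):N\to D$ is an almost toric fibration whose only singular fibre is $L$. On the level $h=0$, the functions $\tilde F$ and $c$ have the same sign.*
2. *The fibration $\tilde p$ has an action $\tilde A$ with $\tilde A=A$ near $\partial D$ and $\tilde A(0)=0$.*

*Consequently*
$$p'=(A,h)^{-1}\circ(\tilde A,h)\circ\tilde p\ \text{ on }N,\qquad p'=p\ \text{ elsewhere}$$
*defines an almost toric fibration of $(M,\omega)$ with the same base as $p$.*

*Proof.* Near each point of $L$ we have $F-c=O(|p|)$. At a regular point this holds because $(c,h)$ is part of a coordinate system and $F-c$ vanishes on $L$. At $m_j$ it holds because $F$ is a function of $(c,h)$. By compactness there are $C>0$ and $\delta\in(0,1]$ such that
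$$|F-c|\le C|p|\quad\text{and}\quad YF\ge\delta\qquad\text{near }L.$$

Choose a cut-off $\chi:[0,\infty)\to[0,1]$ with small support, equal to $1$ near $0$, and satisfying $|s\chi'(s)|<\delta/C$. A slowly varying function of $\log s$ will do. Put
$$\tilde F=c+\chi(|p|)\,(F-c).$$
Then
$$Y\tilde F\ \ge\ (1-\chi)+\chi\,YF-C\,|p|\,|\chi'(|p|)|\ >\ 0 .$$
So $\tilde p$ is a submersion off the $m_j$. Its fibres are Lagrangian because $\tilde F$ is invariant. Near $m_j$ it differs from $p$ by a local diffeomorphism of the base, so $m_j$ is still a nodal point.

The trajectories of $Y$ project to horizontal lines. On a level $h=y\ne0$, each runs from the torus $p^{-1}(-r,y)$ to the torus $p^{-1}(r,y)$, while $\tilde F$ increases from $-r$ to $r$. On $\{h=0\}\setminus L$, each runs between one of the tori $p^{-1}(\pm r,0)$ and $L$, and $\tilde F\to0$ as it nears $L$.

Hence $\tilde F$ and $c$ have the same sign on $h=0$, and $\tilde p^{-1}(0)=L$. The trajectories identify every other fibre of $\tilde p$ with one of these tori. This proves (1).

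The two fibrations agree over a neighbourhood of $\partial D$. Let $\tilde A$ be the action of $\tilde p$ that equals $A$ near the left edge. If $(x,y)$ is $0$ or is near $\partial D$, monotonicity along trajectories shows that $\{\tilde F\le x\}$ and $\{c\le x\}$ coincide on the level $h=y$. Formula (2), applied to both fibrations, then gives $\tilde A(x,y)=A(x,y)$. This proves the second property.

By Lemma 2, both $(A,h)$ and $(\tilde A,h)$ are isomorphisms onto subsets of $V_k$, each for its own affine structure on $D$. The images are equal, since the two actions increase along horizontal lines and agree on $\partial D$. The maps agree near $\partial D$, and the last assertion follows. ∎

Now fix any isomorphism $(A,h)$ from a neighbourhood of the node in $B$ to a neighbourhood of $0$ in $V_k$. The equation
$$(A,h)=\bigl(k\,a(\zeta),\ \operatorname{Im}\zeta\bigr)\tag{4}$$
defines a continuous coordinate $\zeta$ near the node, since $a$ is strictly increasing in $\operatorname{Re}\zeta$ for $|\zeta|<1$. This coordinate depends only on the chosen chart of the base.

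Call a fibration *standard* at the node if $\zeta\circ p$ is smooth and equals $zw$ in some symplectic chart at each of its critical points.

**Proposition 4.** *Any almost toric fibration can be made standard at a node by changing it over an arbitrarily small neighbourhood of that node. The symplectic manifold, the base and the nodal fibre are unchanged.*

*Proof.* The only single-valued primitive sections of $\Lambda$ around $0\in V_k$ are $\pm dh$. So the signs in Lemma 1 can be chosen to make its function $h$ the given one, and to make $\partial_cA>0$. Then $c$ and $A$ have the same sign on $h=0$, so $A$ is an action. By Lemma 2, the jump across the slit shows that $L$ has exactly $k$ critical points.

*Step 1: make the charts agree.* Near $L$ take an invariant partition of unity $\rho_1,\dots,\rho_k$, with $\rho_j=1$ near $m_j$. Put
$$F=\sum_j\rho_jc_j .$$
Every $c_j$ vanishes on $L$, so on $L$ we have $YF=\sum\rho_j\,\partial_cc_j>0$. Thus $F$ is admissible, and $F+ih=zw$ near every $m_j$.

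Apply Lemma 3, and rename the new fibration and its base coordinates $p$ and $(c,h)$. Now $\zeta_j=c+ih$ for all $j$, so (3) reads
$$A=k\,a(c+ih)+S(c,h),\qquad S(0)=0.$$

*Step 2: remove $S$.* Choose $\ell>0$ and $\rho\in C_c^\infty(0,\ell)$ with
$$\int\rho\,dt=1\qquad\text{and}\qquad|\rho\cdot\partial_cS(0)|<1 .$$
This is possible for large $\ell$. Let $\sigma$ be a Lagrangian section through a regular point of $L$. By Lemma 1, the local diffeomorphism
$$(c,h,t,\theta)\mapsto(t\,dc+\theta\,dh)\cdot\sigma(c,h),\qquad 0\le t\le\ell,\quad\theta\in\mathbb R/\mathbb Z,$$
is injective on the compact set $c=h=0$. It is therefore an embedding for small $(c,h)$. In this box the Liouville measure is $dc\,dh\,dt\,d\theta$.

Extend $\rho(t)$ by zero to an invariant function near $L$. Use the implicit function theorem to define $F$ near $L$ by
$$F-\rho\,S(F,h)=c,\qquad F|_L=0.\tag{5}$$
Then $F=c$ near the critical points, and on $L$ we have $YF=(1-\rho\,\partial_cS(0))^{-1}>0$. So $F$ is admissible, and we apply Lemma 3 again.

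For small $(x,y)$ we have, on the level $h=y$,
$$\{\tilde F\le x\}=\{c\le x-\rho\,S(x,y)\}.$$
Near $L$ this holds because the left side of (5) increases with $F$. Away from $L$ it holds because $\tilde F$ and $c$ have the same sign and are bounded away from $0$. By (2),
$$\tilde A(x,y)=A(x,y)-S(x,y)\int\rho\,dt=k\,a(x+iy).$$
Comparing with (4) gives $\zeta\circ p'=F+ih$ near $L$. This is smooth and equals $zw$ near each $m_j$, so $p'$ is standard. ∎

## 4. Standard fibrations are isomorphic

**Lemma 5.** *Let $p_0,p_1$ have the same base, and be standard at a node for the same coordinate $\zeta=c+ih$. Then they are isomorphic over a neighbourhood of the node.*

*Proof.* Work over a small disc, with nodal fibres $L_0,L_1$. Choose Lagrangian sections $\sigma_0,\sigma_1$ over the whole disc. The two fibrations have the same lattice $\Lambda$, so
$$\varphi(\alpha\cdot\sigma_0)=\alpha\cdot\sigma_1$$
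defines an isomorphism over the punctured disc. It commutes with the flows $\Phi^u$.

Let $E\subset L_0$ be the set of points near which $\varphi$ extends smoothly. It is open, invariant under the flows, and contains $\sigma_0(0)$. We show that it is closed. Since the components of the regular part of $L_0$ are orbits, it suffices to prove that *if a punctured branch at a critical point $m$ lies in $E$, then $m\in E$.*

Suppose the branch is $\{z=0\}$; for the other branch, reverse time. Take a point $x$ on it. The extension satisfies $p_1\circ\varphi=p_0$, so $\varphi(x)$ is a regular point of $L_1$. By Lemma 1 its forward $c$-trajectory converges to a critical point $m'$. By (1), that trajectory ends up in the branch $\{z=0\}$ at $m'$.

Let $\psi$ map a small polydisc $P$ at $m$ to one at $m'$ by the identity in the coordinates $(z,w)$. It is symplectic, and $p_1\circ\psi=p_0$ because both fibrations are standard. Moving $x$ along its trajectory, we may assume $x\in P$. Then $\psi(x)$ and $\varphi(x)$ lie in the same orbit.

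Take a Lagrangian section $\sigma$ through $x$. Invert the local symplectomorphism $\alpha\mapsto\alpha\cdot\psi\sigma$ near a preimage of $\varphi(x)$. The Lagrangian section $\varphi\sigma$ then becomes a closed $1$-form $du$, with $u$ smooth near $0$. In other words,
$$\varphi\circ\sigma=\Phi^u\circ\psi\circ\sigma .$$
Both $\varphi$ and $\Phi^u\circ\psi$ commute with the local flows, and the fibres of $P$ over $\zeta\ne0$ are connected annuli. Hence the two maps agree on $P\setminus L_0$ over a small disc. The second is smooth at $m$, so $m\in E$.

Since $L_0$ is connected, $E=L_0$. The same argument extends $\varphi^{-1}$. By continuity, the extensions are mutually inverse isomorphisms. ∎

## 5. Gluing

**Lemma 6.** *Suppose $B$ is non-compact or has non-empty boundary. If two almost toric fibrations with base $B$ are isomorphic over a neighbourhood of every point, then they are isomorphic.*

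*Proof. Automorphisms.* An automorphism $\varphi$ of the toric model commutes with the torus action. On real points, its $i$-th component is therefore odd in $x_i$ and even in the other variable. Divide by $x_i$ and apply Whitney's theorem, first extending and symmetrising across $\partial W$ if necessary. This gives $\varphi_i=z_i\,g_i(\mu)$ with $g_i$ smooth.

Since $\varphi$ preserves $\mu$, locally $g_i=e^{2\pi i\beta_i}$ with $\beta_i$ real. Since $\varphi$ is symplectic, $\sum\beta_i\,d\mu_i$ is closed. So locally $\varphi=\Phi^u$, with $u$ unique up to an integral affine function. By continuation, the same holds for any automorphism over a simply connected open set without nodes.

*The cocycle.* Triangulate $B$, with the nodes among the vertices, so finely that there is an isomorphism $\varphi_v$ over the open star $U_v$ of each vertex $v$. For an edge $vw$, the set $U_v\cap U_w$ is contractible and contains no node. Over it,
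$$\varphi_w=\varphi_v\circ\Phi^{u_{vw}},\qquad u_{wv}=-u_{vw}.$$
On each open triangle $T=vwx$, the *defect* $\ell_T=u_{vw}+u_{wx}+u_{xv}$ is integral affine.

We may add an integral affine function to any $u_{vw}$. This changes the defect only on the one or two triangles containing $vw$. So we can move $\ell_T$ across an edge into the next triangle, or remove it across a boundary edge. Moving it along a path of distinct triangles that ends at a boundary edge, or goes on for ever, cancels $\ell_T$ and changes no other defect.

If $B$ is compact, choose a path to the boundary for each $T$. Otherwise, exhaust the set of triangles by finite sets $\emptyset=K_0\subset K_1\subset\cdots$. The dual graph is connected, infinite and locally finite. So for each $n$, all but finitely many triangles lie in infinite components of the complement of $K_n$. For each $T$, take the largest $n$ for which $T$ lies in such a component, and choose an infinite path from $T$ in it. Then each triangle lies on only finitely many paths.

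In either case we can add up the corrections. So we may assume that all defects vanish.

*Patching.* Take a partition of unity $\{\rho_x\}$ subordinate to $\{U_x\}$. On $U_v$ put $u_v=\sum_{x\ne v}\rho_xu_{vx}$. This function vanishes near $v$, so it is smooth even when $v$ is a node. Since the defects vanish, $u_v-u_w=u_{vw}$. Hence the isomorphisms $\varphi_v\circ\Phi^{u_v}$ agree on overlaps. ∎

## 6. Proof of the theorem

**(b)** Fix a chart to $V_k$ at each node. Apply Proposition 4 to both fibrations, in a locally finite family of disjoint small neighbourhoods of the nodes. The new fibrations are locally isomorphic at the nodes by Lemma 5, and elsewhere because they have the same toric charts. By Lemma 6 they are isomorphic.

The total spaces are still $(M_0,\omega_0)$ and $(M_1,\omega_1)$, so these are symplectomorphic. The symplectomorphism matches the nodal fibres. Outside the chosen neighbourhoods it covers the identity for the original fibrations.

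**(a)** Necessity follows from the definition and Lemma 2.

For sufficiency we first build a fibre with $k$ critical points. Take $k$ copies of
$$\{|z|\le1,\ |w|\le1,\ |zw|<\tfrac12\},$$
indexed by $\mathbb Z/k$. Glue the boundary component $|w|=1$ of each copy to the component $|z|=1$ of the next, using the collar identification
$$(z,w)\mapsto(1/w,\ zw^2).$$
This map preserves $zw$ and $dz\wedge dw$. So $zw$ defines a proper Lagrangian fibration with connected fibres and $k$ nodal points, all over $0$. The set $\{z=\frac12\}$ in one copy is a Lagrangian section. By Lemma 2, the base near $0$ is a neighbourhood of $0$ in $V_k$.

Now cover $B$ by disjoint small interior discs about the nodes and by toric domains. Over the discs use the model just built. Over the toric domains use $\mu$, with the Lagrangian section $z_1,z_2>0$ over its regular values. These sections identify each piece with $T^*B/\Lambda$ over the regular values. They therefore give transition maps there that satisfy the cocycle condition.

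The transition maps extend smoothly over the lower strata. At a vertex, two toric charts differ by a permutation of coordinates. Along an edge $\mu_1=0$ they are related, after ordering the coordinates, by
$$\mu_1'=\mu_1,\qquad \mu_2'=\pm\mu_2+n\mu_1+\text{const},\qquad n\in\mathbb Z.$$
With $\theta_2=\arg(z_2)/2\pi$, the transition is $\theta_2'=\pm\theta_2$ and $z_1'=e^{\mp2\pi in\theta_2}z_1$, which is smooth.

By density, the extended maps are symplectic and satisfy the cocycle condition. The pieces therefore glue to an almost toric fibration with base $B$. ∎

## References

[AVV] S. Achig-Andrango, R. Vianna, A. Vicente, *On singular Lagrangian fibrations and applications to symplectic embeddings I*, arXiv:2506.01556.

[BI] A. Bolsinov, A. Izosimov, *Smooth invariants of focus-focus singularities and obstructions to product decomposition*, arXiv:1706.07456.

[D] J. J. Duistermaat, *On global action-angle coordinates*, Comm. Pure Appl. Math. 33 (1980), 687–706.

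[E] J. D. Evans, *Lectures on Lagrangian torus fibrations*, Cambridge University Press, 2023; arXiv:2110.08643.

[GV] Y. Groman, U. Varolgunes, *Locality of relative symplectic cohomology for complete embeddings*, arXiv:2110.08891.

[LS] N. C. Leung, M. Symington, *Almost toric symplectic four-manifolds*, J. Symplectic Geom. 8 (2010), 143–187.

[LT] E. Lerman, S. Tolman, *Hamiltonian torus actions on symplectic orbifolds and toric varieties*, Trans. Amer. Math. Soc. 349 (1997), 4201–4230.

[PT] Á. Pelayo, X. Tang, *Vũ Ngọc's conjecture on focus-focus singular fibers with multiple pinched points*, arXiv:1803.00998.

[Sch] J. Schmitz, *Nodal tangles*, arXiv:2506.23754.

[S1] M. Symington, *Generalized symplectic rational blowdowns*, Algebr. Geom. Topol. 1 (2001), 503–518.

[S2] M. Symington, *Four dimensions from two in symplectic topology*, Proc. Sympos. Pure Math. 71 (2003), 153–208; arXiv:math/0210033.

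[V] S. Vũ Ngọc, *On semi-global invariants for focus-focus singularities*, Topology 42 (2003), 365–380.

[W] H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943), 159–160.

[Z1] N. T. Zung, *A note on focus-focus singularities*, Differential Geom. Appl. 7 (1997), 123–130.

[Z2] N. T. Zung, *Symplectic topology of integrable Hamiltonian systems, II: Topological classification*, Compositio Math. 138 (2003), 125–156.
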